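# Short proofs of the Bollobás–Nikiforov inequalities for cliques and the spectral radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bollobás and Nikiforov bounded the spectral radius of a graph in terms of its clique counts, and deduced a spectral lower bound on the number of $(r+1)$-cliques. We derive both results from a one-line inequality for the Perron vector. Summing this inequality over cliques gives the first result. Combining it with AM–GM and weight shifting gives the second, with a constant that is better by a factor of order $r$.

## 1. Introduction

Let $G$ be a graph on $n$ vertices. Let $\mu$ be the largest eigenvalue of its adjacency matrix $A$, and let $k_s$ be its number of $s$-cliques. The main theorem of Bollobás and Nikiforov [2] and its principal consequence are as follows.

**Theorem 1.** *For every graph and every $r\ge2$,*
$$\mu^{r+1}\le (r+1)k_{r+1}+\sum_{s=2}^{r}(s-1)k_s\,\mu^{r+1-s}.$$

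**Theorem 2.** *For every graph and every $r\ge2$, with $\alpha=\dfrac{\mu}{n}-1+\dfrac1r$,*
$$k_{r+1}\ge \alpha\,\frac{r(r-1)}{r+1}\Big(\frac nr\Big)^{r+1}.$$

### Previous work

For general $r$, the only proofs I know are those in [2].

The proof of Theorem 1 there imports two results of Nikiforov [8]. One is the $K_{r+1}$-free case of the theorem. The other is an inequality between the numbers of cliques and walks at the vertices. The walk inequalities are summed, the walk length is sent to infinity, and the limit is evaluated from the spectral decomposition of $A$.

The proof of Theorem 2 first derives an auxiliary clique-counting theorem from the Moon–Moser inequalities [6]. It then splits into two cases according to the sizes of $k_2,\dots,k_r$. One case uses the auxiliary theorem, and the other uses Theorem 1 and an induction.

For $r=2$, Theorem 1 has two known short proofs. Cioabă, Feng, Tait and Zhang [4, Lemma 3.1] use the Perron vector, and Ning and Zhai [9] use the traces of $A^2$ and $A^3$.

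Chen and Li [3] recently improved Theorem 2 by a factor of about $r(r+1)/(2(r-1))$ in a narrow range: $n$ must be large, and $\mu$ must exceed the spectral radius of the Turán graph by at most $\delta_r n^{-1/2}$, for some constant $\delta_r>0$.

### What is new

Section 2 proves Theorem 1 for all $r$ by one double count. It needs no walks, no limit, no connectivity assumption and no separate $K_{r+1}$-free case. For $r=2$ it reduces to the argument of [4]. The recurrence (3) below is the eigenvector counterpart of Nikiforov's walk inequality, and it telescopes as in [2]. The simplification is that, in this form, the recurrence is immediate.

Section 3 proves Theorem 2 by a different route from [2], without the Moon–Moser inequalities, the auxiliary theorem or the induction. It gives the following stronger bound, with no restriction on $n$ or $\mu$.

**Theorem 3.** *For every graph and every $r\ge3$, with $\alpha$ as above,*
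$$k_{r+1}\ge \frac{2r}{(r+1)^r}\,\alpha\,\mu^{r+1}.$$

Section 4 changes one number in that proof to determine the best constant in Theorem 2 asymptotically as $r\to\infty$.

The proofs are self-contained. The only spectral facts used are that $\mu$ has a nonnegative eigenvector and that $\mu\ge 2k_2/n$. All three theorems are trivial for edgeless graphs, so we assume $\mu>0$.

## 2. Proof of Theorem 1

Let $x\ge0$ be an eigenvector for $\mu$ whose entries sum to $1$. For a vertex set $K$, write $x(K)=\sum_{v\in K}x_v$, and let $N(K)$ be the set of vertices adjacent to every vertex of $K$. The eigenvalue equation says that
$$\mu x_v=x(N(v))\le 1. \tag{1}$$
A vertex has $|K|$ neighbours in $K$ if it lies in $N(K)$, and at most $|K|-1$ otherwise. Hence
$$\mu\,x(K)=\sum_{w}x_w\,|N(w)\cap K|\le |K|-1+x(N(K)). \tag{2}$$

Let $a_s$ be the sum of $x(K)$ over all $s$-cliques $K$, so that $a_1=1$. An $s$-clique with a common neighbour $w$ is the same thing as an $(s+1)$-clique with a marked vertex $w$. So summing (2) over the $s$-cliques gives
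$$\mu a_s-a_{s+1}\le (s-1)k_s. \tag{3}$$
Multiply (3) by $\mu^{r+1-s}$ and sum over $s=1,\dots,r$. The left side telescopes:
$$\mu^{r+1}-\mu a_{r+1}\le\sum_{s=2}^{r}(s-1)k_s\,\mu^{r+1-s}.$$
Finally, $\mu a_{r+1}\le (r+1)k_{r+1}$ by (1). ∎

## 3. Proofs of Theorems 2 and 3

For a probability vector $y$ on the vertices, put
$$Z_s(y)=s!\sum_{K\text{ an }s\text{-clique}}\ \prod_{v\in K}y_v .$$
If $y$ is uniform on a $q$-clique, then $Z_s(y)=\prod_{i=1}^{s-1}(1-i/q)$.

We will evaluate these polynomials at the Perron vector, as Wilf [10] did for $s=2$. See Li [5] for recent uses of weighted supersaturation in spectral problems. The next lemma is Bollobás's extension [1] of the Motzkin–Straus shifting argument [7], and we include its proof.

**Lemma.** *Every linear combination $F$ of the $Z_s$ attains its minimum over probability vectors at the uniform distribution on some clique.*

*Proof.* Take a minimizer $y$ with smallest support $S$, and let $u,v\in S$ be distinct. Fix $y_u+y_v$ and all other coordinates. On the resulting segment,
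$$F=a+by_u+cy_v+dy_uy_v$$
for some constants $a,b,c,d$. If $d\ge0$, then $F$ is concave on the segment, so an endpoint is a minimizer with smaller support. Hence $d<0$, and in particular $u$ and $v$ are adjacent. Thus $S$ is a clique, so $b=c$ by symmetry. Now $d<0$ forces $y_u=y_v$. ∎

**Proof of Theorem 3.** Let $x$ be as in Section 2, and let $K$ be an $(r+1)$-clique. By (2), the $r+2$ nonnegative numbers $\mu x_v$ $(v\in K)$ and $2-x(N(K))$ have sum at most $r+2$. By AM–GM, their product is at most $1$. Summing these products over $K$ gives
$$(r+1)!\,k_{r+1}\ge\mu^{r+1}\big(2Z_{r+1}(x)-Z_{r+2}(x)\big). \tag{4}$$

Put
$$\gamma=\prod_{i=1}^{r-1}\Big(1-\frac{i}{r+1}\Big)=\frac{r!}{(r+1)^{r-1}} .$$
The last factor shows that $\gamma\le 2/(r+1)\le1/2$. We claim that every probability vector $y$ satisfies
$$2Z_{r+1}(y)-Z_{r+2}(y)\ge 2\gamma\,\big(rZ_2(y)-r+1\big). \tag{5}$$

By the Lemma, we may assume that $y$ is uniform on a $q$-clique. With $t=1/q$, the right side of (5) is $2\gamma(1-rt)$. If $q\le r$, this is at most $0$, while the left side is $0$. If $q\ge r+1$, the left side is $(1-rt)g(t)$, where
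$$g(t)=\big(1+(r+1)t\big)\prod_{i=1}^{r-1}(1-it).$$
On $[0,\frac1{r+1}]$, the function $g$ is a product of positive affine functions, so $\log g$ is concave. Therefore
$$g(t)\ge\min\Big\{g(0),\,g\Big(\frac1{r+1}\Big)\Big\}=\min\{1,2\gamma\}=2\gamma,$$
which proves (5).

By Cauchy–Schwarz, $Z_2(x)=x^{\mathsf T}Ax=\mu\sum_vx_v^2\ge\mu/n$. So (4) and (5) give
$$(r+1)!\,k_{r+1}\ge 2\gamma r\alpha\,\mu^{r+1},$$
which is Theorem 3. ∎

**Proof of Theorem 2.** We may assume $\alpha>0$, that is, $\mu>(r-1)n/r$.

For $r=2$, Theorem 1 and $k_2\le\mu n/2$ give the required bound:
$$3k_3\ge\mu^3-k_2\mu\ge\mu^2\Big(\mu-\frac n2\Big)\ge\frac{\alpha n^3}{4}.$$

For $r\ge3$, Theorem 3 gives
$$k_{r+1}\ge C_r\cdot\alpha\,\frac{r(r-1)}{r+1}\Big(\frac nr\Big)^{r+1},
\qquad\text{where}\quad C_r=\frac{2(r-1)}{\big(1+\frac2{r-1}\big)^{r-1}} .$$
Here $C_3=1$, $C_4=162/125$, and $C_r>2(r-1)/e^2>1$ for $r\ge5$. ∎

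## 4. The best constant for large $r$

This section is not needed for the proofs above. Let $c_r$ be the largest constant such that $k_{r+1}\ge c_r\,\alpha\,n^{r+1}$ holds for all graphs. Theorem 2 says that $c_r\ge\frac{r-1}{r+1}\,r^{-r}$. The true value is larger by a factor asymptotic to $r/e$.

**Proposition 4.** *As $r\to\infty$, we have $c_r=(1-o(1))\,\dfrac{r}{(r+1)^r}$.*

*Proof.* The graph $K_{r+1}$ has $\alpha=1/(r(r+1))$ and $k_{r+1}=1$. Hence $c_r\le r/(r+1)^r$.

For the lower bound, repeat the proof of Theorem 3 with $\beta-x(N(K))$ in place of $2-x(N(K))$, where $\beta=1/(1-\gamma)>1$. The $r+2$ numbers now have sum at most $r+\beta$. Their product is therefore at most $\big(\frac{r+\beta}{r+2}\big)^{r+2}\le e^{\beta-2}$, and (4) becomes
$$(r+1)!\,k_{r+1}\ge e^{2-\beta}\mu^{r+1}\big(\beta Z_{r+1}(x)-Z_{r+2}(x)\big).$$
The first factor of $g$ becomes $\beta-1+(r+1)t$, so $g(0)=g(\frac1{r+1})=\beta\gamma$. The proof of (5) then gives
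$$\beta Z_{r+1}(y)-Z_{r+2}(y)\ge\beta\gamma\,\big(rZ_2(y)-r+1\big).$$
When $\alpha>0$, we combine these inequalities with $Z_2(x)\ge\mu/n$ and $\mu>(1-1/r)n$ to obtain
$$c_r\ge\beta e^{2-\beta}\Big(1-\frac1r\Big)^{r+1}\frac{r}{(r+1)^r}.$$
As $r\to\infty$, we have $\gamma\to0$ and $\beta\to1$, so $\beta e^{2-\beta}(1-1/r)^{r+1}\to1$. ∎
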